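\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathscr C}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\st}{{\diamond}}

\begin{document}

\title[Fractal cubes with finitely many components]{Fractal cubes with finitely many connected components: an undecidable problem}
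\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiao proved that two explicit graphs decide whether a fractal square has finitely many connected components, and left open whether this criterion holds in higher dimensions. We show that from dimension three on there is no effective criterion at all: the problem is equivalent to the halting problem. Total disconnectedness, which is decidable for fractal squares, is also undecidable for fractal cubes in $\R^3$. In addition we exhibit a fractal cube with countably infinitely many components, which is impossible in the plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}

Let $N\geqslant2$ and $\nu\geqslant1$ be integers and let $\D\subset\{0,\ldots,N-1\}^\nu$ be a non-empty set of \emph{digits}. The \emph{fractal cube} $F=F(N,\D)\subset[0,1]^\nu$ is the non-empty compact set determined by
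\[ F=\bigcup_{d\in\D}\varphi_d(F),\qquad \varphi_d(x)=\frac{x+d}{N}. \]
For $\nu=2$ it is called a \emph{fractal square}.

Connectedness of $F$ is well understood. Hata \cite{Hata} reduced it to the connectedness of a finite graph, and Ruan and Xiao \cite{RX} showed that it can be read off an approximation of $F$ whose level depends only on $\nu$. For disconnected sets the theory is largely planar. Lau, Luo and Rao \cite{LLR} divided fractal squares into three topological types, one being the totally disconnected ones, and gave an algorithm that finds the type. Xiao \cite{Xiao} gave an effective criterion for a fractal square to have finitely many components, and proved that otherwise it has uncountably many. Refinements are due to Conner, Kent, Luo and Yang \cite{CKLY}; see also the survey \cite{LR}. The examples of Drozdov and Tetenov \cite{DT} show that components of fractal cubes in $\R^3$ can behave quite differently.

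The extension of Xiao's criterion to higher dimensions is left open in \cite[Section 5]{Xiao}. We consider the following broader form of that problem.

\begin{question}\label{q}
Let $\nu\geqslant3$. Is there any effective method to tell whether a fractal cube in $\R^\nu$ has finitely many components? Is the number of components always finite or uncountable?
\end{question}

We answer both parts in the negative. Throughout,
\begin{itemize}
\item $\CC(F)$ is the set of components of $F$, and $\#$ denotes cardinality;
\item $V^*$ is the set of finite words over $V$, including the empty word $\epsilon$;
\item maps on words act on the right, so $w^{st}=(w^s)^t$.
\end{itemize}

\subsection{Blocks and statement of results}

\begin{de}
The \emph{level-$n$ cells} of $F$ are the sets $\varphi_{d_1}\circ\cdots\circ\varphi_{d_n}(F)$. Join two of them if they intersect. The union of the cells in a component of this graph is a \emph{level-$n$ block}. We write $\X_n$ for the set of level-$n$ blocks, so that $\X_0=\{F\}$, and put $c_n=\#\X_n$.
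\end{de}

The graphs $G_F$ and $G'_F$ of \cite{Xiao} have $c_2$ and $c_3$ components, respectively. The main theorem of that paper thus says that \emph{a fractal square has finitely many components if and only if $c_2=c_3$}. The sufficiency has an easy generalization. A planar statement of the same kind, for the approximations by squares, is proved in \cite{CKLY}.

\begin{prop}\label{prop:stab}
In every dimension, $\CC(F)$ is finite if and only if $c_n=c_{n+1}$ for some $n$. In this case $\#\CC(F)=c_n=c_{n+1}=c_{n+2}=\cdots$.
\end{prop}

We call the least such $n$ the \emph{stabilization level} of $F$. By Xiao's theorem it is at most $2$ in the plane. Our first result settles the second part of Question~\ref{q}.

\begin{theorem}\label{thm:count}
There is a fractal cube $F(10,\D)\subset\R^3$ with countably infinitely many components. It satisfies $c_n=4n-1$ for all $n\geqslant1$.
\end{theorem}

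The main result concerns the first part. Two-counter machines are recalled in Section~\ref{sec:machine}. Their halting problem is $\Sigma^0_1$-complete, that is, complete among the recursively enumerable problems \cite[Chapter 14]{Min}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Every positive integer is the stabilization level of some fractal cube in $\R^3$.
\item From a two-counter machine one can compute $N$ and $\D$ such that the fractal cube $F(N,\D)\subset\R^3$ has finitely many components if the machine halts, and uncountably many otherwise.
\end{enumerate}
\end{theorem}

The method also applies at the other end of the planar classification.

\begin{theorem}\label{thm:td}
From a two-counter machine one can compute $N$ and $\D$ such that $F(N,\D)\subset\R^3$ is totally disconnected if and only if the machine halts.
\end{theorem}

Together with the planar results, this settles every dimension.

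\begin{coro}\label{cor}
Fix $\nu$. Each of the following properties of a fractal cube in $\R^\nu$ is decidable from $(N,\D)$ if and only if $\nu\leqslant2$:
\begin{enumerate}[\rm(a)]
\item having finitely many components;
\item having at most countably many components;
\item being totally disconnected.
\end{enumerate}
For $\nu\geqslant3$, property {\rm(a)} is $\Sigma^0_1$-complete. Moreover, among fractal cubes with this property, neither the stabilization level nor $\#\CC(F)$ is bounded by a computable function of $N$.
\end{coro}

Jolivet and Kari \cite{JK} proved undecidability of other properties, such as having empty interior, for graph-directed self-affine sets. The lack of an algorithm for total disconnectedness is pointed out by Bandt \cite[Section 8]{Ban} for a wider class of spaces. Our main debt is to Bartholdi and Mitrofanov \cite{BM}, who proved that the word problem for self-similar groups is undecidable. From them we take the ideas of storing a counter value $n$ as an exponent $2^n$ and of detecting halting by a commutator. What we add is a way to make the blocks of a fractal cube carry a self-similar action, and a mechanism by which a defect at one word spreads to all long words.

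Section 2 describes how blocks evolve and proves Theorem~\ref{thm:count}. Section 3 constructs digit sets with a prescribed pattern of connections. Theorems~\ref{thm:main} and \ref{thm:td} are proved in Sections 4 and 5. Section 6 contains the proof of Corollary~\ref{cor} and some remarks.

\section{Proof of Theorem \ref{thm:count}}

The level-$n$ blocks form a partition of $F$ into compact sets. The next lemma is standard; compare \cite{Hata,Sumi}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Call two pairs $(d,A),(d',A')\in\D\times\X_n$ \emph{joined} if $\varphi_d(A)\cap\varphi_{d'}(A')\neq\varnothing$. The level-$(n+1)$ blocks are the unions of the sets $\varphi_d(A)$ over the components of this graph.
\item $\X_{n+1}$ refines $\X_n$. The components of $F$ are exactly the intersections of the decreasing sequences $A_0\supset A_1\supset\cdots$ with $A_n\in\X_n$.
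\item $c_n$ is computable from $N$, $\D$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\varphi_d(A)$ is the union of a connected family of level-$(n+1)$ cells, and these families exhaust the cells.

(2) Intersecting cells have intersecting parents, which gives the refinement. A connected subset of $F$ lies in one block of each level. It remains to see that $C=\bigcap A_n$ is connected. Suppose that $C$ is the union of two non-empty compact sets at distance $3\rho>0$. For large $n$, the block $A_n$ lies in the $\rho$-neighbourhood of $C$ and its cells have diameter less than $\rho$. These cells then fall into two non-empty families with disjoint unions, which is impossible.

(3) It suffices to decide whether $F\cap(F+t)\neq\varnothing$ for $t\in\Z^\nu$. This requires $t\in\{-1,0,1\}^\nu$. On that finite set draw an edge from $t$ to $Nt+d'-d$, for $d,d'\in\D$, whenever the latter belongs to the set. If $F\cap(F+t)\neq\varnothing$, the same holds for a successor of $t$, so an infinite path starts at $t$. Conversely, a path of length $k$ from $t$ gives $\operatorname{dist}(F,F+t)=O(N^{-k})$.
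\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
By Lemma~\ref{lem:basic}(2), $c_n\leqslant c_{n+1}\leqslant\#\CC(F)$, which gives the necessity. If $c_n=c_{n+1}$, then $\X_n=\X_{n+1}$. By Lemma~\ref{lem:basic}(1), $\X_k=\X_n$ for all $k\geqslant n$, and hence $\CC(F)=\X_n$.
\end{proof}

We write $[d,A]$ for the level-$(n+1)$ block containing $\varphi_d(A)$. From now until Section 6 we take $\nu=3$, with standard basis $e_1,e_2,e_3$. For blocks $A,A'$ of the same level, we draw an \emph{$i$-arrow}
\[ A\ar{i}A'\quad\text{if}\quad A\cap(A'+e_i)\neq\varnothing. \]

\begin{de}
An \emph{$i$-step} $d\to d'$ is a pair of digits with $d'\equiv d+e_i\pmod N$. Its \emph{tail} is $d$ and its \emph{head} is $d'$. It is \emph{inner} if $d'=d+e_i$ and \emph{outer} otherwise. The \emph{digit graph} has the digits as vertices and the steps as edges. A \emph{walk} may traverse steps in either direction, and it is \emph{inner} if all its steps are. Digits linked by an inner walk lie in the same \emph{inner component}.

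We call $\D$ \emph{admissible} if no digit has two coordinates in $\{0,N-1\}$ and there is an outer $i$-step for each $i=1,2,3$.
\end{de}

\begin{lemma}\label{lem:rec}
Let $\D$ be admissible.
\begin{enumerate}[\rm(1)]
\item $F\ar{i}F$ for $i=1,2,3$.
\item Distinct pairs $(d,A),(d',A')\in\D\times\X_n$ are joined if and only if, possibly after interchanging them, there is an $i$ such that $d\to d'$ is an inner $i$-step and $A\ar{i}A'$.
\item The $i$-arrows of $\X_{n+1}$ are exactly the arrows $[d,A]\ar{i}[d',A']$ where $d\to d'$ is an outer $i$-step and $A\ar{i}A'$ in $\X_n$.
\end{enumerate}
In particular, the level-$1$ blocks correspond to the inner components, and the arrows between them are given by the outer steps.
\end{lemma}

\begin{proof}
If $d\to d'$ is an outer $i$-step, the points $d/(N-1)$ and $d'/(N-1)$ of $F$ differ by $e_i$. This gives (1). By admissibility $F$ misses the twelve edges of the unit cube. So for $t\in\Z^3$,
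\begin{equation}\label{eq:face}
F\cap(F+t)\neq\varnothing\quad\Longrightarrow\quad t\in\{0,\pm e_1,\pm e_2,\pm e_3\}.
\end{equation}
Now $\varphi_d(A)$ meets $\varphi_{d'}(A')$ if and only if $A$ meets $A'+d'-d$, which gives (2). Likewise $\varphi_d(A)$ meets $\varphi_{d'}(A')+e_i$ if and only if $A$ meets $A'+t$, where $t=d'-d+Ne_i$. The $i$th coordinate of $t$ is positive, so \eqref{eq:face} forces $t=e_i$. This gives (3).
\end{proof}

\begin{exa}\label{exa}
Let $N=10$ and abbreviate $(a,b,c)$ to $abc$. A list of points stands for the set of all integer points on the polygonal line through them. Put
\begin{align*}
\D_1&=\langle022,622,642,644,944\rangle\cup\langle202,292\rangle\cup\langle220,229\rangle,\\
\D_2&=\langle044,444,424,824,822,922\rangle\\
&\qquad\cup\langle404,464,462,482,682,686,696\rangle\cup\langle440,449\rangle,\\
\D_3&=\langle066,966\rangle\cup\langle606,666,466,486,484,494\rangle\cup\langle660,669\rangle\cup\{756\},
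\end{align*}
and $\D=\D_1\cup\D_2\cup\D_3$. The three lines of $\D_1$, $\D_2$, $\D_3$ pass through $222$, $444$, $666$, respectively. All lines follow edges of the lattice $2\Z^3$, and the points of that lattice in the three sets are
\begin{align*}
\D_1:\ &022,222,422,622,642,644,844,202,242,262,282,220,224,226,228;\\
\D_2:\ &044,244,444,424,624,824,822,404,464,462,482,682,684,686,\\
&440,442,446,448;\\
\D_3:\ &066,266,466,666,866,606,626,646,486,484,660,662,664,668.
\end{align*}
These lists are disjoint, and the only neighbours of $756$ are $656$ and $766$. Hence $\D_1,\D_2,\D_3$ are the inner components. The outer steps are
\[
\begin{array}{llll}
i=1:&944\to044,&922\to022,&966\to066;\\
i=2:&292\to202,&696\to606,&494\to404;\\
i=3:&229\to220,&449\to440,&669\to660.
\end{array}
\]
The set $\D$ is admissible.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $\D$ from Example~\ref{exa} and let $F_a=\bigcup_{d\in\D_a}\varphi_d(F)$. We claim that for every $n\geqslant1$ there is a set $Y_n$ of size $2n-1$ with the following properties. The level-$n$ blocks in $F_a$, for $a=1,2$, can be named $(a,t)$ with $t\in Y_n$. The set $F_3$ is a single block. The arrows are exactly
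\begin{gather*}
(1,t)\ar1(2,t)\ar1(1,t),\qquad F_3\ar1F_3,\\
(1,t)\ar2(1,t),\qquad(2,t)\ar2F_3\ar2(2,t),\qquad A\ar3A,
\end{gather*}
for $t\in Y_n$ and $A\in\X_n$. For $n=1$ this is the table of outer steps.

Assume the claim for $n$. Each block has an incoming and an outgoing $i$-arrow for each $i$. By Lemma~\ref{lem:rec}(2),
\begin{equation}\label{eq:total}
\text{for each $d\in\D_a$, every level-$(n+1)$ block in $F_a$ has the form $[d,A]$.}
\end{equation}
The $1$-arrows permute $F_1,F_2,F_3$ by $(1\,2)$ and the $2$-arrows permute them by $(2\,3)$. Going round the square $666,766,756,656$ therefore permutes them cyclically. So every pair $(666,A)$ is connected to $(666,F_3)$, and $F_3$ is a single block of level $n+1$.

Let $d\in\D_1\cup\D_2$ and $A\subset F_b$. The digit $d$ has at most one odd coordinate. Define the \emph{track} of $(d,A)$ to be the image of $b$ under $(1\,2)$ if the first coordinate of $d$ is odd, its image under $(2\,3)$ if the second is odd, and $b$ otherwise. If $d\to d'$ is any $i$-step within $\D_1\cup\D_2$ and $A\ar{i}A'$, then $(d,A)$ and $(d',A')$ have the same track.

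Fix $a\in\{1,2\}$. Over a digit with odd second coordinate there is only one pair of track $2$. Over a digit in $2\Z^3$ there is only one pair of track $3$. By \eqref{eq:total}, the pairs of track $2$ over $\D_a$ form one block $T_{a,2}$, and those of track $3$ form one block $T_{a,3}$. The pairs of track $1$ are $(d,(1,t))$ when the first coordinate of $d$ is even, and $(d,(2,t))$ when it is odd. Since $2$-steps occur only in the former case, all steps preserve $t$. Hence track $1$ contributes exactly one block in $F_a$ for each $t\in Y_n$.

Let $Y_{n+1}$ be $Y_n$ with two new elements for the tracks $2$ and $3$. Outer steps within $\D_1\cup\D_2$ preserve the track, and on track $1$ they preserve $t$. So by Lemma~\ref{lem:rec}(3) and \eqref{eq:total} they give exactly the claimed arrows not involving $F_3$. By \eqref{eq:total}, the other outer steps give exactly the claimed arrows involving $F_3$. The claim follows. Thus $c_n=4n-1$ and $\CC(F)$ is infinite.

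The sets $T_{a,j}$ do not depend on $n$, because the track depends only on $d$ and $b$. So they, and $F_3$, are components of $F$. Put $\psi_1=\varphi_{222}$ and $\psi_2=\varphi_{444}$. If $C\subset F_a$ is any other component, then every block containing $C$ meets $\psi_a(F_1)$, by \eqref{eq:total}. By compactness $C$ meets $\psi_a(F_1)$, so it contains $\psi_a(C')$ for some component $C'\subset F_1$. It is therefore enough to count the components in $F_1$. By iteration, such a component either contains $\psi_1^k(T_{1,j})$ for some $k\geqslant0$ and $j\in\{2,3\}$, or meets $\psi_1^k(F)$ for all $k$. In the latter case it contains the fixed point of $\psi_1$. Hence $\CC(F)$ is countable.
\end{proof}

\section{Further study of the digit graph}

The \emph{word} of a walk records $x$, $y$ or $z$ for each $1$-, $2$- or $3$-step traversed forwards, and the inverse letter for a step traversed backwards. We also write $x_1,x_2,x_3$ for $x,y,z$. A word in $x^{\pm1},y^{\pm1}$, not necessarily reduced, is \emph{balanced} if the exponent sums of $x$ and of $y$ are both zero.

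\begin{de}
A \emph{diagram} is a finite directed graph, with loops and multiple edges allowed, in which every edge has a \emph{type} in $\{0,1,2,3\}$ and a balanced word as its \emph{label}. The types $1,2,3$ must all occur.
\end{de}

\begin{prop}\label{prop:wire}
From a diagram and an integer $m\geqslant1$ one can compute $N$ and an admissible $\D$ whose digit graph has the following form. It is the union of disjoint paths $C_p$ of inner $3$-steps \emph{(columns)}, one for each vertex $p$, and disjoint paths \emph{(wires)}, one for each edge. Moreover:
\begin{enumerate}[\rm(1)]
\item The wire of an edge from $p$ to $q$ starts in $C_p$, ends in $C_q$, and otherwise avoids the columns.
\item A wire of type $0$ is inner. A wire of type $i\geqslant1$ has exactly one outer step. This is an $i$-step traversed forwards, and neither of its ends lies in a column.
\item A wire with label $l_1\cdots l_k$ has the word
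\[ \omega\,\zeta^2l_1\zeta^2l_2\cdots\zeta^2l_k\zeta^2\,\omega', \]
where $\zeta=z^{\pm1}$, and $\omega,\omega'$ are products of $x^{\pm m}$, $y^{\pm m}$, $z^{\pm1}$. The outer step, if there is one, belongs to $\omega'$.
\end{enumerate}
\end{prop}

The steps corresponding to $l_1,\ldots,l_k$ will be called \emph{label steps}.

\begin{proof}
Number the vertices $1,\ldots,a$ and the edges $1,\ldots,b$, and let $M=a+2b+1$. We first draw the diagram in the grid $(\Z/M\Z)^3$. The column $C_p$ goes up from $(p,p,1)$ to $(p,p,M-1)$. Suppose edge $j$ goes from $p$ to $q$, and let $c=a+j$. Its wire consists of five straight segments through the points
\begin{gather*}
(p,p,2j),\quad(c,p,2j),\quad(c,c,2j),\\
(c,c,2j-1),\quad(c,q,2j-1),\quad(q,q,2j-1).
\end{gather*}
Each segment goes the direct way, with one exception. For type $3$, $2$ or $1$, respectively, the third, fourth or fifth segment goes the other way round the torus, which is the positive direction.

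Horizontal segments of different wires lie at different heights. The columns and the vertical segments lie over distinct points of the diagonal of $(\Z/M\Z)^2$. Each horizontal segment lies over the diagonal only at one of its ends. So the wires are disjoint simple paths which meet the columns only at their ends.

Let $\ell$ be the greatest length of a label. Choose a multiple $K$ of $m$ with $K\geqslant2\ell+2$, and put $N=KM$. Magnify the drawing by $K$ and take all its points in $(\Z/N\Z)^3$. Of any two adjacent points of this set, one is interior to a magnified grid edge of the drawing, and the other lies on that edge. So no unintended steps appear.

Finally consider the first magnified grid edge of the third segment of a wire. It is inner, and its word is $\zeta^K$ with $\zeta=z^{\pm1}$. Replace it by the path with word
\[ \zeta^2l_1\zeta^2l_2\cdots\zeta^2l_k\zeta^{K-2k}. \]
Since the label is balanced, the ends are unchanged. The new path has one or two points at each height, and no two consecutive heights carry two points each. Hence it is simple, and only consecutive points on it are adjacent. Its points off the old edge have heights at distance at least $2$ from $K\Z$, and their horizontal coordinates have moved by at most $\ell$. As $K-2\ell\geqslant2$, they neither meet nor are adjacent to any other part of the drawing.

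Let $\D$ be the resulting set, represented in $\{0,\ldots,N-1\}^3$. The columns and the six listed corners of each wire now lie in $[K,N-K]^3$, and the new points lie in $[2,N-2]^3$. So no digit has two coordinates in $\{0,N-1\}$. The other assertions hold by construction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Realizing a self-similar action}

\begin{de}
A \emph{recursion} consists of finite sets $V$ and $S$, together with a letter $v^s\in V$ and a word $s|_v\in S^*$ for all $v\in V$ and $s\in S$. The rule
\[ (vw)^s=v^s\,w^{s|_v} \]
defines, by induction on $n$, an action of $S^*$ on each $V^n$. We require that $ss$ acts trivially for every $s\in S$, and that $S$ contains an element $1$ acting trivially.
\end{de}

For $g\in S^*$ the reversed word $g^{-1}$ acts as the inverse of $g$. For $u\in V^*$ there is a word $g|_u\in S^*$, the \emph{section} of $g$ at $u$, with $(uw)^g=u^gw^{g|_u}$ for all $w$.

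We first encode all of $S$ in the two letters $x,y$. Choose an even $m\geqslant\#S+3$ and list $S$, with repetitions if necessary, as $s_3,\ldots,s_{m-1}$. On $M_n=\Z_m\times V^n$, where $\Z_m=\Z/m\Z$, let $z$ act trivially and put
\[
(\sigma,w)^x=(\sigma+1,w),\qquad
(\sigma,w)^y=\begin{cases}(\sigma+1,w),&\sigma=0,1,\\(0,w),&\sigma=2,\\(\sigma,w^{s_\sigma}),&3\leqslant\sigma\leqslant m-1.\end{cases}
\]
Then $x^m$ and $y^6$ act trivially.

\begin{lemma}\label{lem:code}
One can compute balanced words $\rho_\sigma$ for $\sigma\in\Z_m$, and $\delta(g)$ for $g\in S^*$, such that for all $\sigma$ and $w$,
\[ (0,w)^{\rho_\sigma}=(\sigma,w),\qquad(\sigma,w)^{\delta(g)}=(\sigma,w^g), \]
and no $\rho_\sigma$ changes the second coordinate of any point.
\end{lemma}

\begin{proof}
The words $x$ and $y^4$ act on the first coordinate alone, as an $m$-cycle and as $(0\,1\,2)$. The $3$-cycles on consecutive elements generate the alternating group, and the $m$-cycle is odd. So $x$ and $y^4$ generate all permutations of $\Z_m$. Even permutations are products of commutators, hence are given by balanced words. They act transitively, which yields $\rho_\sigma$.

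Let $\sigma\geqslant3$, and let $\omega$ be a word acting as the transposition $(0\,\sigma)$ of the first coordinate. The balanced word $y^3\omega y^{-3}\omega^{-1}$ applies $s_\sigma$ to $w$ when the first coordinate is $0$ or $\sigma$, and does nothing else. By conjugation we can replace $\{0,\sigma\}$ with any two-element set. A product over a partition of $\Z_m$ into such sets gives $\delta(s_\sigma)$. Extend $\delta$ to $S^*$ by concatenation.
\end{proof}

\begin{prop}\label{prop:real}
From a recursion and a word $h\in S^*$ one can compute a fractal cube $F\subset\R^3$ with the following properties. Each $V^n$ carries an equivalence relation $\approx$ such that:
\begin{enumerate}[\rm(1)]
\item $c_n\leqslant m\cdot\#(V^n/{\approx})$;
\item $vw\approx v\,w^h$ for all $v\in V$ and $w\in V^*$;
\item if $w_1^s\approx w_2^s$ for some $s\in S$, then $vw_1\approx vw_2$ for all $v\in V$.
\end{enumerate}
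Furthermore:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{3}
\item if $n\geqslant1$ and $h$ acts trivially on $V^{n-1}$, then $c_n=m(\#V)^n$;
\item if $\#V\geqslant2$ and $h$ acts trivially on $V^*$, then $\CC(F)$ is uncountable.
\end{enumerate}
\end{prop}

\begin{proof}
Put $P=M_1$, so that $M_{n+1}=P\times V^n$. For $p\in P$ we have
\begin{equation}\label{eq:section}
(p,w)^{x_i}=(p^{x_i},w^{x_i|_p}),
\end{equation}
where $x_i|_p=s_\sigma|_v$ if $i=2$ and $p=(\sigma,v)$ with $\sigma\geqslant3$, and $x_i|_p=\epsilon$ otherwise. Form a diagram on the vertex set $P$ by taking, for every $p$,
\begin{itemize}
\item an edge of type $i$ from $p$ to $p^{x_i}$ with label $\delta(x_i|_p)$, for $i=1,2,3$;
\item loops of type $0$ at $p$ with the labels $\delta(h)$, $yy^{-1}$ and $\rho_\sigma$, $\sigma\in\Z_m$.
\end{itemize}
Let $F$ be given by Proposition~\ref{prop:wire}, applied with the integer $6m$. The word of each wire then acts on $M_n$ as its label does. Each inner component contains exactly one column.

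We construct surjections $\pi_n:M_n\to\X_n$ such that
\begin{equation}\label{eq:model}
\pi_n(\xi)\ar{i}\pi_n(\xi^{x_i})\qquad(\xi\in M_n,\ i=1,2,3).
\end{equation}
By Lemma~\ref{lem:rec}(1), the constant map $\pi_0$ will do. Suppose $\pi_n$ is given, and abbreviate $[d,\pi_n(\xi)]$ to $[d,\xi]$. By Lemma~\ref{lem:rec}(2),
\begin{equation}\label{eq:move}
[d,\xi]=[d',\xi^\omega]\quad\text{if an inner walk from $d$ to $d'$ has the word $\omega$.}
\end{equation}
For $d\in C_p$, the block $[d,(\sigma,w)]$ is therefore independent of $d$. Because of the loops $\rho_\sigma$, it is also independent of $\sigma$. Call it $\pi_{n+1}(p,w)$. By \eqref{eq:move}, $\pi_{n+1}$ is onto. To obtain \eqref{eq:model} for $n+1$, follow the wire of type $i$ from $C_p$. Use \eqref{eq:move} before and after its outer step, Lemma~\ref{lem:rec}(3) at that step, and then \eqref{eq:section}.

Define $w_1\approx w_2$ to mean that $\pi_n(\sigma,w_1)=\pi_n(\sigma,w_2)$ for all $\sigma$. Then (1) is clear. The loop $\delta(h)$ gives $\pi_{n+1}(p,w)=\pi_{n+1}(p,w^h)$, which is (2). Let $d$ be the digit just after the first label step of the loop $yy^{-1}$ at $p$. For $\sigma\geqslant3$ we have $\pi_{n+1}(p,w)=[d,(\sigma,w^{s_\sigma})]$. The right side depends on $w$ only through $\pi_n(\sigma,w^{s_\sigma})$, and (3) follows.

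For (4), call $\pi_n$ \emph{exact} if it is bijective and \eqref{eq:model} lists all arrows of $\X_n$. The last assertion of Lemma~\ref{lem:rec} shows that $\pi_1$ is exact. Suppose $\pi_n$ is exact and $h$ acts trivially on $V^n$. Then no label of type $0$ changes the second coordinate in $M_n$. Given $d\in\D$ and $\xi\in M_n$, take an inner walk from $d$ to a column $C_p$, with word $\omega$, and set
\[ \theta(d,\xi)=(p,w),\qquad\text{where }\xi^\omega=(\sigma,w). \]
After cancelling backtracks, an inner walk from $C_p$ to $C_p$ consists of steps of the column and whole wires of type $0$. So $\theta$ does not depend on the chosen walk. By exactness of $\pi_n$ and Lemma~\ref{lem:rec}(2), it takes the same value on joined pairs. Hence it induces a map on $\X_{n+1}$, which is inverse to $\pi_{n+1}$. By Lemma~\ref{lem:rec}(3), every $i$-arrow of $\X_{n+1}$ has the form $[d,\xi]\ar{i}[d',\xi^{x_i}]$ for the outer step $d\to d'$ of a wire. Moving to the two ends of the wire by \eqref{eq:move}, we see that it is one of the arrows \eqref{eq:model}. Thus $\pi_{n+1}$ is exact, and (4) follows by induction.

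Finally, $\pi_{n+1}(\sigma,wv)\subset\pi_n(\sigma,w)$ for $w\in V^n$ and $v\in V$. This follows by induction, since $A'\subset A$ implies $[d,A']\subset[d,A]$ for blocks of consecutive levels. Under the hypothesis of (5), all $\pi_n$ with $n\geqslant1$ are injective. By Lemma~\ref{lem:basic}(2), distinct infinite words over $V$ then give distinct components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $k\geqslant1$, $V=\{0,1\}$ and $S=\{1,t_1,\ldots,t_k\}$, where $t_j$ changes the $j$th letter of a word if there is one. The sections of $t_j$ at letters are $t_{j-1}$, with $t_0=1$. Apply Proposition~\ref{prop:real} with $h=t_k$. By (4), $c_n=m2^n$ for $1\leqslant n\leqslant k$. By (1) and (2), $c_{k+1}\leqslant m2^k$. So the stabilization level is $k$.
\end{proof}

\subsection{The recursion of a machine}\label{sec:machine}

A \emph{two-counter machine} is a finite directed graph with an initial and a final vertex, whose edges carry \emph{operations} $\inc_j$, $\dec_j$ or $\zero_j$, where $j=1,2$. Two counters start at $0$. The operation $\inc_j$ adds $1$ to counter $j$. The operation $\dec_j$ subtracts $1$, and is permitted only if counter $j$ is positive. The operation $\zero_j$ changes nothing, and is permitted only if counter $j$ is zero. A sequence of operations is \emph{valid} if each is permitted in its turn. The machine \emph{halts} if some path from the initial to the final vertex carries a valid sequence. The deterministic machines of \cite{Min} are a special case.

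Fix a machine. Let $U$ be the set of the twelve pairs $(o,\phi)$, where $o$ is an operation and $\phi\in\{0,1\}$ is a \emph{flag}. For $v\in U$, let $\bar v$ be $v$ with its flag changed. Let $V$ consist of $U$ and thirteen \emph{stop letters}, so that $\#V=25$. The symbol $\st$ stands for any stop letter. Define two regular languages in $U^*$:
\begin{itemize}
\item $L_1$ consists of the words with all flags $0$ whose operations are carried by a path from the initial to the final vertex;
\item $L_2$ consists of the words whose flag is $1$ exactly at the operations $\zero_j$.
\end{itemize}
Being regular, they have only finitely many left quotients $u^{-1}L_j=\{w:uw\in L_j\}$, and these can be computed. Let $\mathcal L$ be the set of all of them. The set $S$ consists of $1$ and four families.

\smallskip
\emph{Counters.} For $j=1,2$ take $\alpha=\alpha_j$ and $\beta=\beta_j$, with the following values of $v^s$ and $s|_v$. The last column shows the resulting action of $t=t_j=\alpha_j\beta_j$.
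\[
\begin{array}{l|l|l|l}
v&\alpha&\beta&t\\\hline
(\inc_j,\phi)&v,\ \alpha&v,\ \beta\alpha\beta&v,\ t^2\\
(\dec_j,0)&v,\ \alpha&\bar v,\ \alpha&\bar v,\ 1\\
(\dec_j,1)&v,\ \alpha\beta\alpha&\bar v,\ \alpha&\bar v,\ t\\
(\zero_j,\phi)&v,\ \alpha&\bar v,\ \beta&\bar v,\ t\\
\text{other letters of }U&v,\ \alpha&v,\ \beta&v,\ t\\
\text{stop letters}&v,\ 1&v,\ 1&v,\ 1
\end{array}
\]
For $s=\alpha,\beta$, the section $s|_v$ is a palindrome and equals $s|_{v^s}$. By induction on the length of words, $ss$ acts trivially.

\smallskip
\emph{Reflections.} Identify $V$ with $\{0,\ldots,24\}$, and $V^n$ with $\Z/25^n\Z$, the first letter being least significant. Let $\mu_1$ act as $k\mapsto-1-k$ and $\mu_2$ as $k\mapsto-k$. Their sections at letters are $\mu_1$, except that $\mu_2|_0=\mu_2$. The word $(\mu_1\mu_2)^2$ acts as $k\mapsto k+2$, which is a single cycle on every $V^n$.

\smallskip
\emph{Conditional reflections.} For $j=1,2$ and $L\in\mathcal L$, let $\gamma_{j,L}$ send $u\st w$ to $u\st\,w^{\mu_j}$ if $u\in L$, and fix all other words. Its section at $v\in U$ is $\gamma_{j,v^{-1}L}$. Its section at a stop letter is $\mu_j$ if $\epsilon\in L$, and $1$ otherwise.

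\smallskip
\emph{Spreading maps.} Now identify $V$ with $\Z_5^2$. A word over $V$ is then a pair $(w,w')$ of words over $\Z_5$ of equal length. For $c\in\Z_5$ define a bijection
\[ J_c(a_1,\ldots,a_n)=(c+a_1,\ c+a_1+a_2,\ \ldots,\ c+a_1+\cdots+a_n). \]
Such maps are familiar from the automaton for the lamplighter group \cite{GZ}. Take the involutions
\[ (w,w')^\tau=(w',w),\qquad(w,w')^{\kappa_c}=(J_c^{-1}w',J_cw), \]
and $\eta_c$, which replaces each letter $(a,a')$ by $(a,c-a')$. The maps $\tau$ and $\eta_c$ are their own sections. The section of $\kappa_c$ at $(a,a')$ is $(w,w')\mapsto(J_{a'}^{-1}w',J_{c+a}w)$, which is $\kappa_{a'}\eta_0\eta_{c+a-a'}$.

\smallskip
This defines a recursion, computable from the machine. Put $g=t_1t_2$. It permutes each $U^n$, and $(u\st w)^g=u^g\st w$ for $u\in U^*$. A \emph{witness} is a word $u\in L_1$ with $u^g\in L_2$.

\begin{lemma}\label{lem:witness}
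The machine halts if and only if there is a witness.
\end{lemma}

\begin{proof}
Apply $t_1^{2^{n_1}}t_2^{2^{n_2}}$ to a letter $(o,0)$, where $o$ concerns counter $j$. By the table, the flag stays $0$ if $o=\inc_j$. If $o=\dec_j$ or $o=\zero_j$, the flag becomes $1$ exactly when $n_j=0$. So the new flag is the one required by $L_2$ if and only if $o$ is permitted at the counter values $(n_1,n_2)$. In that case the section acts as $t_1^{2^{n_1'}}t_2^{2^{n_2'}}$, where $(n_1',n_2')$ are the new counter values. By induction, a word $u\in U^*$ with all flags $0$ has $u^g\in L_2$ if and only if its sequence of operations is valid.
\end{proof}

Call $\W\subset V^*$ \emph{saturated} if $w^s\in\W$ implies $vw\in\W$, for all $s\in S$, $v\in V$ and $w\in V^*$.

\begin{lemma}\label{lem:spread}
A non-empty saturated set $\W$ contains $V^n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $a,b$ be words over $\Z_5$, possibly of different lengths. Call $(a,b)$ \emph{good} if $\W$ contains every sufficiently long $(w,w')\in V^*$ such that $w$ ends with $a$ and $w'$ ends with $b$. We must show that $(\epsilon,\epsilon)$ is good. Saturation for $s=1$ shows that every element of $\W$ is a good pair. Saturation for $s=\tau$ shows that $(b,a)$ is good whenever $(a,b)$ is.

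Put $\Delta(a_1,\ldots,a_k)=(a_2-a_1,\ldots,a_k-a_{k-1})$, which is $\epsilon$ for $k\leqslant1$. Suppose $(\Delta a,b)$ is good. Let $(w,w')$ be long, with $w$ ending in $\Delta b$ and $w'$ ending in $a$. Then $J_c^{-1}w'$ ends with $\Delta a$ for every $c$, and $J_cw$ ends with $b$ for a suitable $c$. For this $c$ we have $(w,w')^{\kappa_c}\in\W$, so $v(w,w')\in\W$ for all $v\in V$. Thus $(\Delta b,a)$ is good. By symmetry,
\begin{equation}\label{eq:good}
(\Delta a,b)\text{ is good}\quad\Longrightarrow\quad(a,\Delta b)\text{ is good}.
\end{equation}
Every word has the form $\Delta a$. Starting from any good pair and repeating \eqref{eq:good}, we therefore reach a good pair $(a,\epsilon)$. Then $(\epsilon,a)$ is good. Since $\Delta\epsilon=\epsilon$, further uses of \eqref{eq:good} show that $(\epsilon,\Delta^ka)$ is good for every $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
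Apply Proposition~\ref{prop:real} to the above recursion and
\[ h=(\gamma_{1,L_1}\,g\,\gamma_{2,L_2}\,g^{-1})^2. \]
The word in brackets fixes every element of $U^*$. On $u\st w$ with $u\in U^*$ it fixes the prefix $u\st$, applies $\mu_1$ to $w$ if $u\in L_1$, and then applies $\mu_2$ if $u^g\in L_2$. So $h$ applies $(\mu_1\mu_2)^2$ to $w$ if $u$ is a witness, and fixes $u\st w$ otherwise.

If the machine does not halt, then $h$ acts trivially by Lemma~\ref{lem:witness}. By Proposition~\ref{prop:real}(5), $\CC(F)$ is uncountable.

Suppose the machine halts, and let $u_0$ be a witness. Put
\[ \W=\{u\in V^*:\ uw_1\approx uw_2\text{ whenever }w_1,w_2\text{ have the same length}\}. \]
Since $(\mu_1\mu_2)^2$ is a single cycle on each $V^n$, Proposition~\ref{prop:real}(2) gives $vu_0\st\in\W$ for $v\in V$. If $u^s\in\W$ and $w_1,w_2$ have the same length, then $(uw_1)^s\approx(uw_2)^s$, because both words begin with $u^s$. Proposition~\ref{prop:real}(3) then gives $vuw_1\approx vuw_2$. So $\W$ is saturated, and by Lemma~\ref{lem:spread} it contains some $V^k$. By Proposition~\ref{prop:real}(1), $c_n\leqslant m\cdot25^k$ for all $n\geqslant k$. By Proposition~\ref{prop:stab}, $\CC(F)$ is finite.
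\end{proof}

\section{Proof of Theorem \ref{thm:td}}

In Section 4 a witness made blocks merge. We now arrange that it destroys arrows instead. Every wire is doubled, and the two copies carry tests which fail simultaneously only at a witness.

Keep the recursion $(V,S)$ of Section~\ref{sec:machine}. Enlarge $S$ to $S'$ by adding a \emph{filter} $f_L$ for each $L\in\mathcal L$. It acts trivially, with section $f_{v^{-1}L}$ at $v\in U$ and section $1$ at stop letters. We say that $f_L$ \emph{rejects} the words $u\st w$ with $u\in L$. Elements of $S$ reject nothing. A word $a_1\cdots a_k$ over $S'$ rejects $w$ if some $a_j$ rejects $w^{a_1\cdots a_{j-1}}$. For $s\in S'$ and $v\in V$,
\begin{equation}\label{eq:reject}
s\text{ rejects }vw\quad\Longleftrightarrow\quad s\text{ rejects }v\ \text{ or }\ s|_v\text{ rejects }w.
\end{equation}
Let $h_0$ be the product of the words $ss$ over all $s\in S$, in any order, and put
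\[ h_1=h_0f_{L_1},\qquad h_2=h_0\,gf_{L_2}g^{-1}. \]
Both act trivially. A word is rejected by both if and only if it begins with $u\st$ for a witness $u$.

We redefine $m$, the action of $x,y$, and $\delta$. List $S'$ as $s_1,\ldots,s_r$ with $s_r=1$, and put $s_0=1$ and $m=2r+1$. Represent $\Z_m$ by $0,\ldots,2r$. On $M_n=\Z_m\times V^n$ let $z$ act trivially and put
\[
(\sigma,w)^x=(\sigma+1,w),\qquad
(\sigma,w)^y=\begin{cases}(\sigma,w^{s_\sigma}),&\sigma\leqslant r,\\(\sigma,w),&\sigma>r.\end{cases}
\]
Call $(\sigma,w)$ \emph{barred} if $\sigma>r$ or $s_\sigma$ rejects $w$. Barred points are fixed by $y$. A word in $x^{\pm1},y^{\pm1},z^{\pm1}$ is \emph{readable at} $\xi$ if, when it is applied to $\xi$ letter by letter, no $y^{\pm1}$ is applied to a barred point. Put $\delta(s_j)=x^jyx^{-j}y^{-1}$ for $1\leqslant j\leqslant r$, and extend $\delta$ to words $a$ over $S'$ by concatenation. Then:
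\begin{enumerate}[(i)]
\item $(0,w)^{\delta(a)}=(0,w^a)$, and $\delta(a)$ is readable at $(0,w)$ if and only if $a$ does not reject $w$.
\item The words $x^{\pm m},y^{\pm m},z^{\pm1}$ fix $(0,w)$ and are readable there.
\item All words in (i) and (ii) preserve the first coordinate of every point. The word $\delta(s_r)$ is readable at $(\sigma,w)$ only if $\sigma=0$.
\end{enumerate}
For the last statement, note that both $\sigma$ and $\sigma+r$ must lie in $\{0,\ldots,r\}$.

Again let $P=M_1$. Formula \eqref{eq:section} holds with $y|_{(\sigma,v)}=s_\sigma|_v$ for $\sigma\leqslant r$, and all other sections empty. By \eqref{eq:reject},
\begin{equation}\label{eq:barred}
(p,w)\text{ is barred}\quad\Longleftrightarrow\quad p\text{ is barred or }y|_p\text{ rejects }w.
\end{equation}
Form a diagram on $P$ as follows. For each $p\in P$ and $i=1,2,3$, except when $i=2$ and $p$ is barred, take two edges of type $i$ from $p$ to $p^{x_i}$, with labels
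\[ \delta(h_1)\delta(x_i|_p)\quad\text{and}\quad\delta(h_2)\delta(x_i|_p). \]
Let $F$ be given by Proposition~\ref{prop:wire}, applied with the integer $m$. There are no edges of type $0$, so each inner component is a tree containing exactly one column.

Call a block \emph{$i$-active} if it has an outgoing $i$-arrow, and also has either an incoming arrow or an outgoing $j$-arrow with $j\neq i$.

\begin{lemma}\label{lem:cross}
Let $E\in\X_{n+1}$ be $i$-active. Then there is a wire of type $i$ with the following property. Whenever $d$ is the tail of a $2$-step among its label steps, $E=[d,A]$ for some $2$-active $A\in\X_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rec}(3), $E=[d_0,A_0]=[d_1,A_1]$, where $d_0$ is the tail of an outer $i$-step, and $d_1$ is either the head of an outer step or the tail of an outer $j$-step with $j\neq i$. Take the wire through $d_0$, and let $W$ be its part from the initial column to $d_0$. Then $d_1\notin W$. A chain of joined pairs from $(d_0,A_0)$ to $(d_1,A_1)$ thus projects to an inner walk that runs back through all of $W$.

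The digit $d$ is interior to $W$. Consider the first time the walk reaches the neighbour of $d$ nearer to the column. Just before, it is at $d$, and before that it is at the other neighbour of $d$. So the chain contains a pair $(d,A)$ joined to pairs over both neighbours. One of the two steps involved is a $2$-step with tail $d$, and the other is not. By Lemma~\ref{lem:rec}(2), $A$ is $2$-active.
\end{proof}

\begin{prop}\label{prop:inactive}
If the machine halts, then for some $n$ no block of $\X_n$ is $2$-active.
\end{prop}

\begin{proof}
Fix a witness $u_0$ and a stop letter $\st$. Let $\W$ be the smallest set that contains $vu_0\st$ for all $v\in V$ and is saturated with respect to $S$. Its words have length at least $2$. By minimality,
\begin{equation}\label{eq:minimal}
vw\in\W\quad\Longrightarrow\quad w=u_0\st\ \text{ or }\ w^s\in\W\text{ for some }s\in S.
\end{equation}
For $n\geqslant1$ we construct $\X_n'\subset\X_n$ and $\theta_n:\X_n'\to M_n$ such that:
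\begin{enumerate}[(a)]
\item if $A\ar{i}A'$ and one of $A,A'$ lies in $\X'_n$, then both do, and $\theta_n(A')=\theta_n(A)^{x_i}$;
\item if $A\in\X_n$ is $2$-active, then $A\in\X_n'$, the point $\theta_n(A)=(\sigma,w)$ is not barred, and $w\notin\W$.
\end{enumerate}
The proposition then follows from (b) and Lemma~\ref{lem:spread}. For $n=1$, take $\X_1'=\X_1$ and send the block corresponding to the inner component of $C_p$ to $p$.

Assume (a) and (b) for $n$. For $d\in\D$ and $A\in\X_n'$, take an inner walk from $d$ to a column $C_p$, with word $\omega$, and put
\[ \Theta(d,A)=(p,\theta_n(A)^\omega)\in P\times M_n. \]
This does not depend on the walk, since inner components are trees and $z$ acts trivially. By (a) and Lemma~\ref{lem:rec}(2), a pair joined to $(d,A)$ also lies in $\D\times\X_n'$ and has the same value of $\Theta$. So $\Theta$ is a partially defined function on $\X_{n+1}$. Let $\X_{n+1}'$ consist of the blocks $E$ for which $\Theta(E)$ has the form $(p,(0,w))$, and put $\theta_{n+1}(E)=(p,w)$.

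Let $E\ar{i}E'$ in $\X_{n+1}$. This arrow comes from the outer step of a wire from some $C_p$ to $C_{p^{x_i}}$, with word $\omega$ say. By (a) for $n$, if $\Theta$ is defined at one of $E,E'$, then it is defined at both, with values $(p,\xi)$ and $(p^{x_i},\xi^\omega)$. By (i)--(iii), $\omega$ preserves the first coordinate and $(0,w)^\omega=(0,w^{x_i|_p})$. Together with \eqref{eq:section}, this proves (a) for $n+1$.

Now let $E\in\X_{n+1}$ be $2$-active. Take the wire given by Lemma~\ref{lem:cross}. It starts in a column $C_p$ with $p=(\sigma,v)$ not barred, and has label $\delta(h_k)\delta(y|_p)$ with $k\in\{1,2\}$. This label contains $2$-steps, so the lemma and (b) for $n$ show that $\Theta(E)=(p,\xi)$ is defined. Carry $\xi$ along the wire by applying its word letter by letter. At the tail of each $2$-step of the label we arrive at $\theta_n(A)$ for a $2$-active $A$. That point is not barred, and its second coordinate is not in $\W$. The point at the head is not barred either, since the permutation $y$ fixes barred points.

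The word $h_0$ contains $s_r$, so (iii) gives $\xi=(0,w)$ for some $w$. By (i) and (ii), neither $h_k$ nor $y|_p$ rejects $w$. Hence $w\neq u_0\st$, and $(p,w)$ is not barred by \eqref{eq:barred}. For $s\in S$, consider the factor $\delta(s)\delta(s)$ of $\delta(h_0)$. The last step of its first half is a $2$-step with the point $(0,w^s)$ at both ends. So $w^s\notin\W$. By \eqref{eq:minimal}, $vw\notin\W$. This proves (b) for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:td}]
Suppose the machine halts, and take $n$ as in Proposition~\ref{prop:inactive}. Every label contains a $2$-step. So by Lemma~\ref{lem:cross}, no block of $\X_{n+1}$ is $i$-active for any $i$. Consider the sets $E+t$ with $E\in\X_{n+1}$ and $t\in\Z^3$. Assign to $E+t$ the point $t+e_i$ if $E$ has an outgoing $i$-arrow (such an $i$ is unique), and the point $t$ if $E$ has no outgoing arrow. By \eqref{eq:face}, two distinct sets of this family meet only if they are $E+t$ and $E'+t+e_i$ with $E\ar{i}E'$. Then $E'$ has no outgoing arrow, so both sets are assigned the same point.

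Grouping the sets by their assigned points, we write $F+\Z^3$ as a locally finite disjoint union of compact sets of diameter at most $2\sqrt3$. Since $N^kF\subset F+\Z^3$, every connected subset of $F$ has diameter at most $2\sqrt3N^{-k}$ for all $k$. So $F$ is totally disconnected.

Suppose now that the machine does not halt. We construct maps $\pi_n:M_n\to\X_n$ such that $\pi_n(\xi)\ar{i}\pi_n(\xi^{x_i})$, unless $i=2$ and $\xi$ is barred. Let $\pi_0$ be constant, and put $\pi_{n+1}(p,w)=[d,\pi_n(0,w)]$ for any $d\in C_p$. Fix $(p,w)$ and $i$, with $(p,w)$ not barred if $i=2$. There is no witness, so some $h_k$ does not reject $w$. By \eqref{eq:barred}, (i) and (ii), the wire of type $i$ from $C_p$ with label $\delta(h_k)\delta(x_i|_p)$ exists, and its word is readable at $(0,w)$. Following this wire and using Lemma~\ref{lem:rec}, we obtain the required arrow.

In particular, each level has a block with $A\ar3A$. Such a block meets both the top and the bottom face of the unit cube. By K\H{o}nig's lemma there is a decreasing sequence of blocks, one of each level, meeting both faces. Its intersection is a component of $F$ which meets both faces, so $F$ is not totally disconnected.
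\end{proof}

\section{Further remarks}

\begin{proof}[Proof of Corollary \ref{cor}]
Appending zero coordinates to the digits embeds a fractal cube in any higher dimension. For $\nu\leqslant2$, properties (a) and (b) are both equivalent to $c_2=c_3$ by \cite{Xiao}, and (c) is decided by the algorithm of \cite[Section 5]{LLR}. For $\nu\geqslant3$ they are undecidable by Theorems~\ref{thm:main} and \ref{thm:td}.

By Proposition~\ref{prop:stab} and Lemma~\ref{lem:basic}(3), property (a) is recursively enumerable. So it is $\Sigma^0_1$-complete for $\nu\geqslant3$, by Theorem~\ref{thm:main}(2). If a computable $f(N)$ bounded the stabilization level, we could decide (a) by comparing $c_{f(N)}$ with $c_{f(N)+1}$. The stabilization level is less than $\#\CC(F)$, so $\#\CC(F)$ has no computable bound either.
\end{proof}

\begin{remark}
The sequence $c_0=1,c_1,c_2,\ldots$ increases strictly until it stabilizes. Hence, in every dimension, $\#\CC(F)\leqslant k$ if and only if $c_k\leqslant k$. For $k=1$ this is Hata's criterion. Thus one can decide whether $F$ has any \emph{given} finite number of components, although one cannot decide whether the number is finite.
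\end{remark}

\begin{remark}
A self-similar set is locally connected if and only if it has finitely many components \cite[Theorem 1]{LRX}. So local connectedness of fractal cubes in $\R^3$ is undecidable too. Luo and Rao \cite[Questions 1 and 2]{LR} ask whether the first few approximations of a fractal square suffice to find its number of components and to test total disconnectedness. In $\R^3$, Corollary~\ref{cor} excludes any such procedure, even if the number of approximations may grow computably with $N$.
\end{remark}

\begin{remark}
For general self-similar sets, countably infinitely many components already occur on the line; compare \cite[Section 5]{LRX}. For instance, the set $\{0\}\cup\bigcup_{k\geqslant0}4^{-k}[\frac12,1]$ is the attractor of $\frac x4$, $\frac x4+\frac12$ and $\frac x2+\frac12$. The point of Theorem~\ref{thm:count} is that the grid structure, which excludes this in the plane, does not exclude it in space.
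\end{remark}

Theorem~\ref{thm:main} shows that property (b) of Corollary~\ref{cor} is at least as hard as the halting problem, but we have not determined its exact complexity.

\begin{question}
Is the set of pairs $(N,\D)$ for which $F(N,\D)\subset\R^3$ has at most countably many components recursively enumerable?
\end{question}

\end{document}
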